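\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newenvironment{Proof}{\begin{trivlist}
\item[\hskip \labelsep {\em \indent Proof.}]}{\qed\end{trivlist}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\da}{\dagger}
\newcommand{\ep}{\epsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bracket}[2]{\langle #1|#2\rangle}
\newcommand{\cost}{\mathop{\mathrm{cost}}}

\begin{document}

\title{Quantum Limits of Nondestructive Measurements Induced by Unbounded Conserved Quantities:
Extension and Failure of the Wigner-Araki-Yanase Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
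The Wigner-Araki-Yanase (WAY) theorem forbids a precise and nondestructive measurement of an observable that does not commute with a bounded additively conserved quantity. Whether boundedness can be dropped has been an open question, which we answer here. The theorem holds for every conserved quantity that is bounded from one side, such as energy or photon number, with no condition on the apparatus. It holds for arbitrary conserved quantities if the probe state has a finite logarithmic moment of order greater than two. In general it is false: we construct counterexamples for angular momentum and for linear momentum. The sign of position nevertheless admits no such measurement under momentum conservation, which settles a problem of Shimony and Stein. For multiplicative conservation laws, either one of the two spectral assumptions made by Kimura, Meister, and Ozawa is shown to suffice, while the two cannot be dropped together.
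\end{abstract}

\maketitle

\section{Introduction}

Conservation laws restrict the accuracy of quantum measurements, and many quantitative forms of this restriction are now known \cite{Oz02,MML23,HT26}. Much less is known when the conserved quantity is unbounded, although this is the case for momentum, orbital angular momentum, and the energy of an oscillator.

The subject goes back to Wigner \cite{Wig52}. Araki and Yanase \cite{AY60} proved that if $L_1\otimes I+I\otimes L_2$ is conserved in a precise and nondestructive (that is, repeatable) measurement of an observable $A$, and if the object part $L_1$ is bounded, then $A$ commutes with $L_1$. This is the Wigner-Araki-Yanase (WAY) theorem. Stein and Shimony \cite{SS71} and Ghirardi, Rimini, and Weber \cite{GRW83} treated unbounded quantities under additional hypotheses; see the discussion in Ref.~\cite{KT23}. Shimony and Stein \cite{SS79} then singled out a test case by asking whether the sign of the position of a particle can be measured in this way under momentum conservation. Loveridge and Busch \cite{LB11} gave an approximate solution; see also Ref.~\cite{Lov20}.

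Kimura, Meister, and Ozawa \cite{KMO08} extended the WAY theorem to multiplicatively conserved quantities $L_1\otimes L_2$ with $L_2$ invertible. They proved that $A$ commutes with $|L_1|$ under two assumptions: that $L_1$ is bounded, and that $L_1$ has a bounded inverse or has $0$ as an isolated eigenvalue. Together these make $\ln|L_1|$ bounded on the support of $L_1$, so that the result of Araki and Yanase applies.

A second form of the WAY theorem replaces nondestructiveness by Yanase's condition, which requires the meter to commute with $L_2$ \cite{Yan61,Oz02,LB11}. For this form Kuramochi and Tajima \cite{KT23} removed all boundedness assumptions, and Hokkyo and Tajima \cite{HT26} obtained quantitative bounds for arbitrary symmetries. Both works rely on the symmetry of the readout, which a nondestructive measurement need not have. Kuramochi and Tajima left open whether the original theorem extends to unbounded conserved quantities.

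In this paper we answer that question. The original theorem extends to every semibounded $L_1$, and to every $L_1$ under a very weak condition on the probe state, but it is false in general. We also give a negative answer to the problem of Shimony and Stein. As a consequence of the general results, each of the two assumptions of Ref.~\cite{KMO08} is sufficient alone, and the conclusion can fail if both are omitted. Yanase's condition is never assumed.

Section \ref{se:II} describes measuring processes and derives two estimates used throughout. Section \ref{se:III} proves the extensions of the WAY theorem for additive conservation laws. Section \ref{se:IV} treats multiplicative conservation laws and invariant states. Section \ref{se:V} constructs the counterexample.

\section{Measuring Processes}
\label{se:II}

All Hilbert spaces are separable, and observables are self-adjoint operators, possibly unbounded. We write $E^A$ for the spectral measure of $A$, and we say that two observables commute if their spectral projections do. For a projection $p$ we put $p^\perp=I-p$, and $\hbar=1$.

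An apparatus for an object with Hilbert space $\cH$ is described by $(\cK,\xi,U,M)$. Here $\cK$ is the Hilbert space of the probe, the unit vector $\xi\in\cK$ is its initial state, $U$ is a unitary operator on $\cH\otimes\cK$, and $M$ is the meter observable on $\cK$. Mixed probe states are included by purification. Define the isometry $J$ by $J\psi=U(\psi\otimes\xi)$. The apparatus {\em nondestructively and precisely measures} an observable $A$ if
\begin{equation}\label{eq:def}
[I\otimes E^M(\Delta)]J=JE^A(\Delta)=[E^A(\Delta)\otimes I]J
\end{equation}
for every Borel set $\Delta$. The first equality says that the meter reproduces $A$, and the second that $A$ is not disturbed. By Theorem 1 of Ref.~\cite{KMO08}, these are exactly the measurements considered by Araki and Yanase.

Let $L_1$ and $L_2$ be observables on $\cH$ and $\cK$, and put
\[
V_t=e^{itL_1},\qquad W_t=e^{itL_2},\qquad T_t=V_t\otimes W_t=e^{itL}.
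\]
The generator $L$ is the closure of $L_1\otimes I+I\otimes L_2$. It is an {\em additively conserved quantity} if $[U,T_t]=0$ for all real $t$. In this section and the next we assume this relation and Eq.~\eqref{eq:def}.

Fix $\Delta$ and write
\[
P=E^A(\Delta),\quad Q=E^M(\Delta),\quad P_t=V_tPV_t^\da,\quad Q_t=W_tQW_t^\da .
\]
Since $\Delta$ is arbitrary, any statement about $(P,Q)$ also applies to $(P^\perp,Q^\perp)$. The probe state enters through
\[
\chi(t)=\bracket{\xi}{W_t\xi},\qquad \delta(t)=\|W_t\xi-\xi\|.
\]
The function $\delta$ is even, continuous, and subadditive, with $\delta(0)=0$ and $|\chi|\ge1-\delta$. The conservation law gives
\begin{equation}\label{eq:chi}
J^\da T_tJ=\chi(t)V_t .
\end{equation}

Following Marvian and Spekkens \cite{MS12} (see also Ref.~\cite{HT26}), we compare the measurements performed with the probe states $W_t\xi$. The isometry $J_t=T_tJV_t^\da$ is given by $J_t\psi=U(\psi\otimes W_t\xi)$. Hence $\|J_s-J_t\|=\delta(t-s)$, and Eq.~\eqref{eq:def} yields
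\begin{equation}\label{eq:Jt}
(I\otimes Q_t)J_t=J_tP_t=(P_t\otimes I)J_t .
\end{equation}
For projections $p,q$ and a bounded operator $X$ we have
\begin{equation}\label{eq:block}
\|pX-Xq\|=\max\{\|pXq^\perp\|,\|p^\perp Xq\|\}\le\|X\| .
\end{equation}
Applying this to $X=J_s-J_t$, we obtain
\begin{equation}\label{eq:approx}
\|(P_t\otimes I)J_s-J_sP_t\|\le\delta(t-s),\qquad
\|(I\otimes Q_t)J_s-J_sP_t\|\le\delta(t-s).
\end{equation}

\begin{Lem}\label{lem:basic}
(i) $\|[P_s,P_t]\|\le2\delta(t-s)$ for all $s,t$.
(ii) If $\|P_{t_n}-P\|\le c<1$ along a sequence of nonzero numbers $t_n\to0$, then $P$ commutes with $L_1$.
\end{Lem}
\begin{Proof}
(i) By Eqs.~\eqref{eq:Jt} and \eqref{eq:approx}, both $J_sP_sP_t$ and $J_sP_tP_s$ lie within $\delta(t-s)$ of $(P_t\otimes Q_s)J_s$.

(ii) Put $X=P^\perp V_tP$. Equations \eqref{eq:def} and \eqref{eq:chi} give
\[
\chi(t)X=J^\da(X\otimes Q^\perp W_tQ)J .
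\]
Moreover, by Eq.~\eqref{eq:approx},
\[
\|(I\otimes Q^\perp W_tQ)J\|=\|(I\otimes Q_{-t}^\perp)JP\|
\le\|P_{-t}^\perp P\|+\delta(t)=\|X\|+\delta(t).
\]
Thus $[1-\delta(t)]\|X\|\le\|X\|[\|X\|+\delta(t)]$, so that either $X=0$ or $\|X\|\ge1-2\delta(t)$. The same alternative holds for $PV_tP^\perp$. By Eq.~\eqref{eq:block}, the larger of the two norms is $\|[P,V_t]\|=\|P_t-P\|$. Hence $[P,V_{t_n}]=0$ for large $n$. The set $\{t:[P,V_t]=0\}$ is therefore a closed subgroup of $\R$ with arbitrarily small nonzero elements, and it equals $\R$.
\end{Proof}

If $L_1$ is bounded, then $P_t$ is norm continuous, and part (ii) reproduces the WAY theorem. For unbounded $L_1$ the distance $\|P_t-P\|$ may equal $1$ for all small $t\ne0$. Our task is to decide when a measuring process excludes this.

\section{Limitation on precise and nondestructive measurements induced by additive conservation laws}
\label{se:III}

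We begin with the case in which nothing is required of the apparatus.

\begin{Thm}\label{thm:semi}
Suppose that an apparatus with the additively conserved quantity $L_1\otimes I+I\otimes L_2$ nondestructively and precisely measures $A$. If $L_1$ is bounded from below or from above, then $A$ commutes with $L_1$.
\end{Thm}

By changing the signs of $L_1$ and $L_2$ and adding a constant, we may assume that $L_1\ge0$. Put $E_\lambda=E^{L_1}([0,\lambda])$. The following lemma says that $P$ can hardly raise $L_1$ by more than a fixed factor.

\begin{Lem}\label{lem:band}
If $L_1\ge0$, then $\|E_{3\lambda}^\perp PE_\lambda\|\to0$ as $\lambda\to\infty$.
\end{Lem}
\begin{Proof}
Put $Z=2P-I$, $Z_t=2P_t-I$, $Z^{(1)}=Z\otimes I$, and $Z^{(2)}=I\otimes(2Q-I)$. Fix an integer $N\ge3$. We estimate the transitions above and below $(N+1)\lambda$ separately.

Let $\xi_\lambda=E^{L_2}([-\lambda,\lambda])\xi$ and $r=\|\xi-\xi_\lambda\|$, so that $r\to0$ as $\lambda\to\infty$. For a unit vector $\psi=E_\lambda\psi$, put
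\[
\Psi=U(\psi\otimes\xi_\lambda),\qquad \Phi=U(Z\psi\otimes\xi_\lambda),\qquad \Phi_i=Z^{(i)}\Psi .
\]
Equation \eqref{eq:def} implies $\|\Phi_i-\Phi\|\le2r$ for $i=1,2$. The vector $\Psi$ belongs to the spectral subspace of $L$ for $[-\lambda,2\lambda]$, so that $\|T_t\Psi-\Psi\|\le2\lambda|t|$. Now
\[
\bracket{\Phi_2}{T_t\Phi_1}=\bracket{\Psi}{Z^{(2)}(Z_t\otimes I)T_t\Psi},
\]
and $Z^{(2)}(Z_t\otimes I)$ is a self-adjoint unitary operator. The imaginary part of this number therefore has modulus at most $2\lambda|t|$. Using this at $t$ and $-t$, we find
\[
|\mathrm{Re}\,\bracket{\Phi_2}{\sin(tL)\Phi_1}|\le2\lambda|t| .
\]
As $\ep\downarrow0$, the integrals $\int_\ep^\infty e^{-N\lambda t}\sin(tx)\,dt/t$ converge to $\arctan(x/N\lambda)$ and remain uniformly bounded in $x$. It follows that $\mathrm{Re}\,\bracket{\Phi_2}{\arctan(L/N\lambda)\Phi_1}\le2/N$, and hence
\[
\bracket{\Phi}{\arctan(L/N\lambda)\Phi}\le\frac2N+2\pi r .
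\]
Since $U$ commutes with $L$, the left side can be evaluated in the product vector $Z\psi\otimes\xi_\lambda$, in which $L_1\ge0$ and $L_2\ge-\lambda$. It is thus at least
\[
(1-r^2)\Big[\frac\pi4\|E^\perp_{(N+1)\lambda}Z\psi\|^2-\frac1N\Big].
\]
These bounds are uniform in $\psi$, and we conclude that
\begin{equation}\label{eq:far}
\limsup_{\lambda\to\infty}\|E^\perp_{(N+1)\lambda}ZE_\lambda\|^2\le\frac{12}{\pi N}.
\end{equation}

Next, choose a smooth function $g$ with compact support in $(1,\infty)$ that equals $1$ in a neighborhood of $[2,N+1]$. Write $g(x)=\int\gamma(u)e^{iux}du$ with $\gamma$ integrable, and put
\[
a=\int\gamma(u)Z_{u/\lambda}\,du .
\]
If $\phi$ and $\phi'$ belong to the spectral subspaces of $L_1$ for compact intervals $S$ and $S'$, then the function $t\mapsto\bracket{\phi}{Z_t\phi'}$ contains only frequencies in $S-S'$. Consequently,
\[
E_\lambda a=0,\qquad (E_{(N+1)\lambda}-E_{3\lambda})(a-Z)E_\lambda=0 ,
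\]
where the first relation uses $L_1\ge0$. From that relation and Lemma \ref{lem:basic}(i),
\[
\|aE_\lambda\|^2=\|E_\lambda[a^\da,a]E_\lambda\|
\le8\iint|\gamma(u)\gamma(v)|\,\delta\Big(\frac{u-v}\lambda\Big)du\,dv .
\]
The right side tends to $0$ by dominated convergence. Hence $\|(E_{(N+1)\lambda}-E_{3\lambda})ZE_\lambda\|\to0$. Combining this with Eq.~\eqref{eq:far} and letting $N\to\infty$ proves the lemma.
\end{Proof}

\begin{trivlist}\item[\hskip\labelsep{\em\indent Proof of Theorem \ref{thm:semi}.}]
Put $D_t=P_t-P$ and $\alpha(t,\lambda)=\|E_\lambda D_t\|$. Choose $\lambda_0>0$ and $\tau>0$ so that
\[
\|E_\lambda PE^\perp_{3\lambda}\|\le\frac1{256}\quad(\lambda\ge\lambda_0),\qquad
\delta(t)\le\frac1{256}\quad(|t|\le\tau).
\]
In what follows $\lambda\ge\lambda_0$ and $|t|\le\tau$. Since $E_\lambda$ commutes with $V_t$, we have $\|E_\lambda D_tE^\perp_{3\lambda}\|\le1/128$.

A direct computation gives $D_t^3-D_t=P[P_t,P]-[P_t,P]P_t$. By Eq.~\eqref{eq:block} and Lemma \ref{lem:basic}(i), this operator has norm at most $1/128$. Inserting $E_{3\lambda}+E_{3\lambda}^\perp$ after the first factor of $D_t^3$, we obtain
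\[
\alpha(t,\lambda)\le\|E_\lambda D_t^3\|+\frac1{128}\le\alpha(t,3\lambda)^2+\frac1{64}.
\]
On the other hand, $D_t=\sum_{k=0}^3V_{kt/4}D_{t/4}V_{kt/4}^\da$ implies $\alpha(t,3\lambda)\le4\alpha(t/4,3\lambda)$. Therefore
\begin{equation}\label{eq:step}
\alpha(t/4,3\lambda)\le\frac1{32}\quad\Longrightarrow\quad\alpha(t,\lambda)\le\frac1{32}.
\end{equation}

Finally, $\|E_\lambda(V_t-I)\|\le\lambda|t|$ gives $\|E_\lambda D_tE_{3\lambda}\|\le4\lambda|t|$. Thus
\[
\alpha(4^{-k}t,3^k\lambda)\le\frac1{128}+4\lambda|t|\Big(\frac34\Big)^k ,
\]
which is at most $1/32$ for large $k$. Applying Eq.~\eqref{eq:step} $k$ times yields $\alpha(t,\lambda)\le1/32$. Letting $\lambda\to\infty$, we have $\|P_t-P\|\le1/32$ for $|t|\le\tau$, and Lemma \ref{lem:basic}(ii) completes the proof.
\qed\end{trivlist}

For example, if the total photon number is conserved, no apparatus can nondestructively and precisely measure the sign of a quadrature amplitude, whatever its meter and initial state may be.

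We next allow an arbitrary $L_1$ and impose a condition on the distribution of $L_2$ in the probe state.

\begin{Thm}\label{thm:tail}
Suppose that an apparatus with the additively conserved quantity $L_1\otimes I+I\otimes L_2$ nondestructively and precisely measures $A$. If
\begin{equation}\label{eq:tail}
\sum_{j=1}^\infty\Pr\{|L_2|>2^j\}^{1/2}<\infty
\end{equation}
in the state $\xi$, then $A$ commutes with $L_1$. Condition \eqref{eq:tail} holds whenever $[\ln(1+|L_2|)]^p$ has a finite mean in $\xi$ for some $p>2$.
\end{Thm}
\begin{Proof}
The last assertion follows from Markov's inequality. For any $\Lambda>0$ we have $\delta(t)\le\Lambda|t|+2\Pr\{|L_2|>\Lambda\}^{1/2}$. Taking $t=2^{-j}$ and $\Lambda=2^{\lfloor j/2\rfloor}$, we see that $\sum_j\delta(2^{-j})<\infty$.

Let $g$ be a projection of finite rank on $\cK$, put $G=I\otimes g$, and define
\[
\beta(s,t)=\|GJ_sP_tP_s^\perp\|\qquad(s<t).
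\]
By Eqs.~\eqref{eq:Jt} and \eqref{eq:approx},
\[
\beta(s,t)\le\|gQ_tQ_s^\perp\|+\delta(t-s)\le\|g(Q_t-Q_s)\|+\delta(t-s).
\]
The map $t\mapsto gQ_t$ is norm continuous because $g$ has finite rank. Hence $\beta(s,t)\to0$ as $t-s\to0$, uniformly for $s,t\in[0,1]$.

Let $m=(s+t)/2$ and $h=(t-s)/2$. We claim that
\begin{equation}\label{eq:double}
\beta(s,t)\le\max\{\beta(s,m),\beta(m,t)\}+10\,\delta(h).
\end{equation}
Put $F=GJ_m$ and $Y=P_tP_s^\perp$, so that $\beta(s,t)\le\|FY\|+\delta(h)$. By Eq.~\eqref{eq:block} and Lemma \ref{lem:basic}(i),
\[
\|Y-P_mYP_m-P_m^\perp YP_m^\perp\|=\|[P_m,Y]\|\le4\delta(h).
\]
Since $FP_m=(P_m\otimes I)F$, the operators $FP_mYP_m$ and $FP_m^\perp YP_m^\perp$ have orthogonal ranges as well as orthogonal supports. The norm of their sum is therefore the larger of their norms. In the first we interchange $P_t$ and $P_s^\perp$, at a cost of $2\delta(2h)\le4\delta(h)$. In the second we interchange $P_m^\perp$ and $P_t$. This gives
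\begin{align*}
\|FP_mYP_m\|&\le\|FP_mP_s^\perp\|+4\delta(h)\le\beta(s,m)+5\delta(h),\\
\|FP_m^\perp YP_m^\perp\|&\le\|FP_tP_m^\perp\|+2\delta(h)=\beta(m,t)+2\delta(h),
\end{align*}
and Eq.~\eqref{eq:double} follows.

Repeated bisection of $[0,2^{-n}]$ now yields $\beta(0,2^{-n})\le10\sum_{j>n}\delta(2^{-j})$. This bound does not depend on $g$. Letting $g$ increase to $I$, we obtain the same bound for $\|P_tP^\perp\|$ at $t=2^{-n}$, and likewise for $\|P_t^\perp P\|$. By Eq.~\eqref{eq:block}, $\|P_{2^{-n}}-P\|\to0$, and Lemma \ref{lem:basic}(ii) applies.
\end{Proof}

In particular, Theorem \ref{thm:tail} covers every probe state in which some positive power of $|L_2|$ has a finite mean. For the observable considered by Shimony and Stein, even condition \eqref{eq:tail} is unnecessary.

\begin{Thm}\label{thm:sign}
Let $\cH=L^2(\R)$ and let $L_1$ be the momentum. No apparatus with an additively conserved quantity $L_1\otimes I+I\otimes L_2$ nondestructively and precisely measures the sign of the position.
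\end{Thm}
\begin{Proof}
Suppose that such an apparatus exists. Identify $\cH\otimes\cK$ with $L^2(\R;\cK)$, so that $(T_tF)(x)=W_tF(x+t)$. Define a unitary operator by $(\Gamma F)(x)=W_xF(x)$. Then $\Gamma T_t\Gamma^\da$ is the translation of $x$ by $t$. Hence $\Gamma U\Gamma^\da$ commutes with translations. In the Fourier representation it acts as multiplication by a measurable family $u(k)$ of unitary operators on $\cK$.

Let $\psi_\ep^+$ and $\psi_\ep^-$ be the normalized indicator functions of $S^+_\ep=(0,\ep)$ and $S^-_\ep=(-\ep,0)$. By Eq.~\eqref{eq:def}, the function $\ep^{-1/2}\Gamma J\psi_\ep^\pm$ is supported in $\{\pm x\ge0\}$. Its Fourier transform is
\[
u(k)\,\frac1\ep\int_{S_\ep^\pm}e^{-ikx}W_x\xi\,dx .
\]
This has norm at most $1$ and tends to $u(k)\xi$ as $\ep\to0$, for either sign. Thus, for every $v\in\cK$, the bounded function $\bracket{v}{u(k)\xi}$ is the Fourier transform of a distribution supported in both closed half-lines, that is, at the origin. It is therefore a bounded polynomial, and hence constant almost everywhere. Letting $v$ run through a basis, we find a unit vector $\zeta$ with $u(k)\xi=\zeta$ for almost all $k$.

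It follows that $\Gamma U\Gamma^\da(\psi\otimes\xi)=\psi\otimes\zeta$ for all $\psi$. Since $\|(\Gamma-I)(\psi_\ep^\pm\otimes v)\|\to0$ for every $v$, we obtain
\[
\|J\psi_\ep^\pm-\psi_\ep^\pm\otimes\zeta\|\to0 .
\]
With $Q=E^M(\{1\})$, Eq.~\eqref{eq:def} now gives $Q\zeta=\zeta$ for the upper sign and $Q\zeta=0$ for the lower sign. This is a contradiction.
\end{Proof}

The problem of Ref.~\cite{SS79}, discussed in Refs.~\cite{LB11,Lov20}, is the special case in which the probe is a second particle and the meter is the sign of its position. Theorem \ref{thm:sign} answers it in the negative.

\section{Limitation induced by multiplicative conservation laws}
\label{se:IV}

The observable $L_1\otimes L_2$ is a {\em multiplicatively conserved quantity} if $U$ commutes with its spectral projections. We call $L_2$ invertible if its kernel is zero; its inverse need not be bounded. Examples 1 and 2 of Ref.~\cite{KMO08} show that this assumption is needed, and that $|L_1|$ cannot be replaced by $L_1$ in the conclusion below.

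\begin{Thm}\label{thm:mult}
Suppose that an apparatus with the multiplicatively conserved quantity $L_1\otimes L_2$, where $L_2$ is invertible, nondestructively and precisely measures $A$. Then $A$ commutes with $|L_1|$ if any one of the following conditions holds.

(a) $L_1$ is bounded.

(b) $L_1$ has a bounded inverse, or $0$ is an isolated eigenvalue of $L_1$.

(c) Condition \eqref{eq:tail} holds with $\ln|L_2|$ in place of $L_2$.
\end{Thm}
\begin{Proof}
We use the reduction of Ref.~\cite{KMO08}. Let $\Pi$ be the projection onto the kernel of $L_1$. Since $L_2$ is invertible, $\Pi\otimes I$ is the projection onto the kernel of $L_1\otimes L_2$, and so it commutes with $U$. For every $\Delta$, Eq.~\eqref{eq:def} then gives
\[
J\,\Pi E^A(\Delta)=[\Pi\otimes E^M(\Delta)]J=JE^A(\Delta)\Pi .
\]
Thus $A$ commutes with $\Pi$.

Let $A'$ and $L_1'$ be the restrictions of $A$ and $L_1$ to $\cH'=\Pi^\perp\cH$. The restriction of $U$ to $\cH'\otimes\cK$ is unitary and defines a nondestructive and precise measurement of $A'$. It commutes with $|L_1'|^{it}\otimes|L_2|^{it}$ for all $t$, so that $\ln|L_1'|\otimes I+I\otimes\ln|L_2|$ is additively conserved. The observable $\ln|L_1'|$ is bounded from above under (a) and from below under (b), and in these cases Theorem \ref{thm:semi} applies. Under (c), Theorem \ref{thm:tail} applies. Hence $A'$ commutes with $|L_1'|$. Since $|L_1|$ vanishes on $\Pi\cH$, the assertion follows.
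\end{Proof}

Theorem 2 of Ref.~\cite{KMO08} requires (a) and (b) simultaneously. For this reason its application to invariant states was limited to object states of finite rank. Case (a) of Theorem \ref{thm:mult}, with $L_i=\rho_i$, removes that limitation and covers, for instance, the Gibbs state of an oscillator.

\begin{Thm}\label{thm:state}
Suppose that an apparatus nondestructively and precisely measures $A$, and that $U$ leaves a product state $\rho_1\otimes\rho_2$ invariant. If $\rho_2$ is invertible, then $A$ commutes with $\rho_1$.
\end{Thm}

\section{Precise and nondestructive measurement of an observable not commuting with the conserved quantity}
\label{se:V}

We now show that the WAY theorem fails if all of the above assumptions are omitted.

\begin{Thm}\label{thm:counter}
Let $\cH=\cK=L^2(\R^2)$, let $L_1$ and $L_2$ be the orbital angular momenta, and let $\eta>0$. There exist an observable $A$ with values $\pm1$ that does not commute with $L_1$, and an apparatus $(\cK,\xi,U,M)$ with the additively conserved quantity $L_1\otimes I+I\otimes L_2$, such that the apparatus nondestructively and precisely measures $A$. Moreover, $\Pr\{L_2=0\}\ge1-\eta$ in the state $\xi$.
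\end{Thm}

By Theorem \ref{thm:tail}, the distribution of $L_2$ in $\xi$ must have an extremely heavy tail. The failure of additivity in the absence of a mean has a classical precedent: the center of a sum of two Cauchy variables is not determined by their individual centers \cite{CS83}.

The construction starts from an approximate copy of $A$ into two output systems. The errors are then removed one after another by attaching flags that reverse a wrong record. Finally, a direct sum identifies the first output system with the object.

In this section every Hilbert space carries a {\em rotation}, by which we mean a strongly continuous $2\pi$-periodic unitary group. It is always denoted by $R_t$, and it acts on tensor products and direct sums in the natural way. A {\em system} is such a space together with a self-adjoint unitary operator $Z$, its {\em sign}. The system is {\em commutative} if the operators $Z_t=R_tZR_t^\da$ commute with one another. Direct sums of commutative systems are commutative. So are tensor products, with the product of the signs as sign.

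In view of Eq.~\eqref{eq:chi}, we call an isometry $J$ {\em admissible} if
\[
J^\da R_tJ=\chi(t)R_t
\]
for a scalar function $\chi$, and we put $\cost(J)=\sup_t|1-\chi(t)|$. Evaluating this relation on an eigenvector of the rotation shows that $\chi$ is the characteristic function of a probability distribution on $\Z$.

Let $\cH$, $\cH^1$, and $\cH^2$ be systems, and let $Z^{(i)}$ be the sign of $\cH^i$ acting on $\cH^1\otimes\cH^2$. For a bounded operator $X:\cH\to\cH^1\otimes\cH^2$ put
\[
\cE_i(X)=\tfrac12(X-Z^{(i)}XZ)\qquad(i=1,2).
\]
These two maps are contractive and commute with each other. The {\em errors} of an isometry $J$ are $e_i=\cE_i(J)$. They vanish exactly when $Z^{(1)}J=JZ=Z^{(2)}J$.

We need one family of auxiliary systems. Let $\T=\R/2\pi\Z$ carry its normalized measure, and put $x_j=2\pi j/n$ and $S_j=[x_j,x_{j+1})$ for $j=0,\dots,n-1$. Define
\[
\cY_n=L^2(\T)\otimes(\mathbb{C}^2)^{\otimes n}=L^2(\T\times\{\pm1\}^n).
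\]
The rotation is $(R_tF)(x,\sigma)=F(x-t,\sigma)$, and the sign is multiplication by $\sigma_j$ for $x\in S_j$. The rotated signs are multiplication operators, so $\cY_n$ is commutative.

\begin{Lem}\label{lem:start}
For every commutative system $\cH$ and every $\ep>0$, there are a commutative system $\cH^2$ and an admissible isometry $J:\cH\to\cH\otimes\cH^2$ of cost $0$ whose errors are compact and have norm at most $\ep$.
\end{Lem}
\begin{Proof}
We first use Arveson's construction of quasicentral approximate units \cite{Arv77}. Choose projections $p_n$ of finite rank that commute with the rotation and increase to $I$. The commutators $[p_n,Z]$ tend weakly to $0$ in the Banach space of compact operators. By Mazur's theorem, every tail of the sequence $p_n$ has finite convex combinations whose commutators with $Z$ are arbitrarily small in norm.

Choose such combinations $g_1,g_2,\dots$ successively, each formed from projections of larger index than all those used before. Put $g_0=0$ and $f_k=(g_k-g_{k-1})^{1/2}$. The operators $f_k$ have finite rank, commute with the rotation, and satisfy $\sum_{k\ge1}f_k^2=I$ strongly. The square root is a uniform limit of polynomials on $[0,1]$. Hence, by taking the commutators $[g_k,Z]$ small enough, we can arrange that $\|[f_k,Z]\|\le2^{-k}\ep$.

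Next define $C_n:\cH\to\cH\otimes\cY_n$ by
\[
(C_n\psi)(x,\sigma)=F_x(\sigma)\psi,\qquad
F_x(\sigma)=\prod_{j=0}^{n-1}\frac{I+\sigma_jZ_{x-x_j}}2 .
\]
By commutativity, the $F_x(\sigma)$ are mutually orthogonal projections with sum $I$ for each $x$, and they commute with $Z$. Moreover, $R_tF_{x-t}(\sigma)=F_x(\sigma)R_t$. Thus $C_n$ is an isometry with $R_tC_n=C_nR_t$ and $Z^{(1)}C_n=C_nZ$. For $x\in S_j$ we have $(Z^{(2)}C_n\psi)(x,\sigma)=F_x(\sigma)Z_{x-x_j}\psi$, so that
\[
\|(Z^{(2)}C_n-C_nZ)\psi\|\le\sup_{0\le t\le2\pi/n}\|(Z_t-Z)\psi\|\longrightarrow0\qquad(n\to\infty).
\]
Since $f_k$ has finite rank, there is $n_k$ with $\|(Z^{(2)}C_{n_k}-C_{n_k}Z)f_k\|\le2^{-k}\ep$.

Put $\cH^2=\bigoplus_k\cY_{n_k}$ and $J\psi=\bigoplus_kC_{n_k}f_k\psi$. Then $J$ is an isometry intertwining the rotations. The $k$th component of $Z^{(i)}J-JZ$ is
\[
(Z^{(i)}C_{n_k}-C_{n_k}Z)f_k+C_{n_k}[Z,f_k],
\]
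which has finite rank and norm at most $2^{1-k}\ep$. Hence $e_i=-\frac12(Z^{(i)}J-JZ)Z$ is compact and has norm at most $\ep$.
\end{Proof}

To describe the flags, let $0<s<1$ and $c=(1-s^2)^{1/2}$, and put
\[
\omega=c\ket{+}+s\ket{-},\qquad\omega'=s\ket{+}-c\ket{-},
\]
where $\ket\pm\in\mathbb{C}^2$ correspond to $\sigma=\pm1$. Let $w_j$ be obtained from $\omega^{\otimes n}$ by replacing the factor with index $j$ by $\omega'$. The vectors $\omega^{\otimes n},w_0,\dots,w_{n-1}$ are orthonormal. In $\cY_n$ define
\[
\Omega=1\otimes\omega^{\otimes n},\qquad w=\sum_j1_{S_j}\otimes w_j,\qquad
\upsilon_+=c\,\Omega+s\,w,\qquad\upsilon_-=s\,\Omega-c\,w .
\]
The vectors $\Omega$ and $w$ are orthonormal, and $\Omega$ is rotation invariant. On the arc $S_j$, the factor of $\upsilon_\pm$ with index $j$ is $\ket\pm$. The sign $Z_{\cY}$ of $\cY_n$ therefore satisfies
\begin{equation}\label{eq:flag}
Z_{\cY}\upsilon_\pm=\pm\upsilon_\pm,\qquad\|Z_{\cY}\Omega-\Omega\|=2s .
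\end{equation}
For large $n$, the component $w$ resolves small angles. We use it as a quantum reference frame to simulate a noninvariant unitary operator, in the standard manner reviewed in Ref.~\cite{BRS07}.

\begin{Lem}\label{lem:flag}
Let $J:\cH\to\cH^1\otimes\cH^2$ be admissible with compact errors, let $\|e_i\|\le\ep_i$ with $\ep_i>0$, and let $0<s<1$. For some $n$ there is an admissible isometry $J':\cH\to(\cH^1\otimes\cY_n)\otimes\cH^2$ with compact errors $e_i'$ such that
\[
\cost(J')\le\cost(J)+2s^2,\qquad\|J'-J\otimes\Omega\|\le2s,
\]
\[
\|e_1'\|\le\frac{4\ep_1^2}{s^3},\qquad\|e_2'\|\le\frac{2\ep_2}s+\frac{4\ep_1^2}{s^3}.
\]
\end{Lem}
\begin{Proof}
We write the factor $\cY_n$ last. Since $J$ and $Z^{(1)}JZ$ are both isometries, we have $J^\da e_1+e_1^\da J=2e_1^\da e_1$. Put $d=-e_1/s^2$ and
\[
B=(I-\tfrac12JJ^\da)\,d\,J^\da-J\,d^\da(I-\tfrac12JJ^\da).
\]
The operator $B$ is compact and skew-adjoint, with $\|B\|\le2\ep_1/s^2$ and
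\[
BJ=d-\tfrac12J(J^\da d+d^\da J)=d+Je_1^\da e_1/s^2 .
\]
Since $\|e^B-I-B\|\le\|B\|^2/2$, the unitary operator $u=e^B$ satisfies
\begin{equation}\label{eq:u}
\|uJ-(J+d)\|\le3\ep_1^2/s^4 .
\end{equation}
As $u-I$ is compact, $u_t=R_tuR_t^\da$ is norm continuous in $t$. Choose $n$ so that $\|u_t-u\|\le\ep_1^2/s^4$ for $0\le t\le2\pi/n$.

Define a unitary operator $\tilde u$ on $\cH^1\otimes\cH^2\otimes\cY_n$ by
\[
\tilde u:\ F(x)\otimes w_j\longmapsto u_{x-x_j}F(x)\otimes w_j,\qquad F\in L^2(\T;\cH^1\otimes\cH^2),
\]
and as the identity on the orthogonal complement of these vectors. The relation $R_tu_{x-t-x_j}=u_{x-x_j}R_t$ shows that $\tilde u$ commutes with the rotation. Put
\[
J'=\tilde u(J\otimes\upsilon_+)=c\,J\otimes\Omega+s\,\tilde u(J\otimes w).
\]
Then $J'$ is admissible, with $\chi'(t)=\chi(t)[c^2+s^2\bracket{w}{R_tw}]$. This gives the bound on the cost. Also $\|J'-J\otimes\Omega\|\le1-c+s\le2s$.

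By the choice of $n$, we have $\|\tilde u(J\otimes w)-uJ\otimes w\|\le\ep_1^2/s^4$. Together with Eq.~\eqref{eq:u}, this shows that $J'$ lies within $4\ep_1^2/s^3$ of
\[
\hat J=J\otimes\upsilon_+-\frac1s\,e_1\otimes w
=(J-e_1)\otimes\upsilon_++\frac cs\,e_1\otimes\upsilon_- .
\]
Now $Z^{(1)}(J-e_1)Z=J-e_1$ and $Z^{(1)}e_1Z=-e_1$. By Eq.~\eqref{eq:flag}, the second expression for $\hat J$ gives $(Z^{(1)}\otimes Z_{\cY})\hat JZ=\hat J$, so the first error of $\hat J$ vanishes. Since $\cE_2(e_1)=\cE_1(e_2)$, the first expression shows that its second error has norm at most $\ep_2+\ep_2/s\le2\ep_2/s$. The bounds on $e_1'$ and $e_2'$ follow.

Finally, $J'=J\otimes\upsilon_++sX$ with $X=(\tilde u-I)(J\otimes w)$. The operator
\[
X^\da X=\sum_j\int_{S_j}J^\da|u_{x-x_j}-I|^2J\,\frac{dx}{2\pi}
\]
is compact, and hence so is $X$. The errors of $J\otimes\upsilon_+$ are $e_i\otimes\upsilon_+$. Therefore $e_1'$ and $e_2'$ are compact.
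\end{Proof}

\begin{Lem}\label{lem:exact}
For every commutative system $\cH$ and every $\eta>0$, there are commutative systems $\cH^1,\cH^2$ and an admissible isometry $J:\cH\to\cH^1\otimes\cH^2$ with $\cost(J)\le\eta$ and $Z^{(1)}J=JZ=Z^{(2)}J$.
\end{Lem}
\begin{Proof}
Choose $0<s_0\le10^{-4}$ with $6s_0^2\le\eta$, and put $s_k=2^{-k}s_0$. Start from Lemma \ref{lem:start} with $\ep=s_0^6$. In round $k=0,1,\dots$, apply Lemma \ref{lem:flag} with $s=s_k$ twice, first as stated and then with the two output systems interchanged.

Suppose that both errors have norm at most $s^6$ at the start of a round. After the first application they are bounded by $4s^9$ and $2s^5+4s^9\le3s^5$, respectively. After the second they are bounded by $8s^8+36s^7$ and $36s^7$. Both bounds are at most $44s^7\le(s/2)^6$. By induction, the isometry $J^{[k]}$ at the start of round $k$ has errors of norm at most $s_k^6$. Its cost is at most $\sum_l4s_l^2\le\eta$.

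Let $\cH^i$ be the inductive limit of the $i$th output spaces under the embeddings $\phi\mapsto\phi\otimes\Omega$. This is the infinite tensor product with respect to the vectors $\Omega$. Since these vectors are invariant, the rotation extends to $\cH^i$. By Eq.~\eqref{eq:flag} and $\sum_ks_k<\infty$, the finite products of the signs converge on every vector of a finite stage, and hence strongly on $\cH^i$. The limit is a self-adjoint unitary operator, which we take as the sign of $\cH^i$. Commutation of bounded sequences is preserved under strong limits, so $\cH^i$ is commutative.

Viewed as maps into $\cH^1\otimes\cH^2$, the isometries satisfy $\|J^{[k+1]}-J^{[k]}\|\le4s_k$. They thus converge in norm to an isometry $J$, which is admissible with cost at most $\eta$. Since the errors of $J^{[k]}$ tend to $0$ and the signs converge strongly, $Z^{(i)}J=JZ$ for $i=1,2$.
\end{Proof}

\begin{trivlist}\item[\hskip\labelsep{\em\indent Proof of Theorem \ref{thm:counter}.}]
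Let $\cH_0=L^2(\R^2)$ carry the usual rotation, and take as its sign the multiplication by the sign of the first Cartesian coordinate. This system is commutative, and its sign is not rotation invariant. By Lemma \ref{lem:exact} we can choose, for $k=0,1,\dots$, commutative systems $\cH_{k+1},\cB_k$ and admissible isometries
\[
J^{(k)}:\cH_k\to\cH_{k+1}\otimes\cB_k
\]
with zero errors and cost at most $2^{-k-1}\eta$. Let $\chi_k$ be the corresponding characteristic functions.

The products $\chi=\prod_l\chi_l$ and $\prod_{l\ne k}\chi_l$ converge uniformly, so they are characteristic functions of distributions on $\Z$. Let the rotation act on $\ell^2(\Z)$ by $R_t\ket m=e^{imt}\ket m$. Then there are unit vectors $\xi,\zeta_k\in\ell^2(\Z)$ with
\[
\bracket{\xi}{R_t\xi}=\chi(t),\qquad\bracket{\zeta_k}{R_t\zeta_k}=\prod_{l\ne k}\chi_l(t).
\]
Put
\[
\cH=\bigoplus_{k\ge0}\cH_k,\qquad
\cK=\Big[\bigoplus_{k\ge0}\cB_k\otimes\ell^2(\Z)\Big]\oplus\ell^2(\Z)\oplus L^2(\R^2),
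\]
and regard $\xi$ as a vector in the middle summand of $\cK$. Let $L_1$ and $L_2$ be the generators of the rotations. Each has spectrum $\Z$, with every eigenvalue of infinite multiplicity. Each is therefore unitarily equivalent to the orbital angular momentum on $L^2(\R^2)$.

Let $A$ be the direct sum of the signs of the $\cH_k$. It does not commute with $L_1$, as its restriction to $\cH_0$ shows. Let $M$ act as the sign of $\cB_k$ on $\cB_k\otimes\ell^2(\Z)$, and as the identity on the last two summands of $\cK$. Define $J:\cH\to\cH\otimes\cK$ by $J\psi=J^{(k)}\psi\otimes\zeta_k$ for $\psi\in\cH_k$. Different summands are mapped into mutually orthogonal rotation-invariant subspaces. Hence $J$ is an isometry with
\begin{equation}\label{eq:final}
J^\da T_tJ=\chi(t)V_t,\qquad(I\otimes M)J=JA=(A\otimes I)J .
\end{equation}

By the first relation, the assignment $T_t(\psi\otimes\xi)\mapsto T_tJ\psi$ preserves inner products. It extends to a unitary map between two closed invariant subspaces of $\cH\otimes\cK$, and this map intertwines the rotations. Both subspaces are orthogonal to $\cH\otimes L^2(\R^2)$, which comes from the last summand of $\cK$. In the orthogonal complement of either subspace, every integer is therefore an eigenvalue of $L$ of infinite multiplicity. The map thus extends to a unitary operator $U$ on $\cH\otimes\cK$ that commutes with all $T_t$ and satisfies $U(\psi\otimes\xi)=J\psi$.

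Since $A$ and $M$ take only the values $\pm1$, the second relation in Eq.~\eqref{eq:final} is equivalent to Eq.~\eqref{eq:def}. Finally, $\sup_t|1-\chi(t)|\le\eta$ gives $\Pr\{L_2=0\}=\int_0^{2\pi}\chi(t)\,dt/2\pi\ge1-\eta$.
\qed\end{trivlist}

Two further counterexamples follow at once.

{\em Example 1.} Adjoin to both the object and the probe a factor $L^2(\R)$ with momentum $p$, on which $U$, $A$, and $M$ act trivially. The sum of the observables $L_i\otimes I+I\otimes p$ for $i=1,2$ is conserved. Each of them is unitarily equivalent to a countable direct sum of copies of $p$, and hence to a component of the momentum of a particle in the plane. The observable $A\otimes I$ does not commute with the first of them. Thus the WAY theorem also fails for linear momentum, although by Theorem \ref{thm:sign} it holds for the sign of position on the line.

{\em Example 2.} The apparatus of Theorem \ref{thm:counter} has the multiplicatively conserved quantity $e^{L_1}\otimes e^{L_2}$. Both factors are positive and invertible, and $A$ does not commute with $e^{L_1}$. Thus Theorem \ref{thm:mult} is false if conditions (a), (b), and (c) are all omitted.

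\section{Concluding remarks}

We have shown that the WAY theorem for nondestructive measurements does not extend to arbitrary unbounded conserved quantities, and that it does extend under either of two mild conditions. One is that the object part of the conserved quantity be bounded from one side. The other is that the probe state satisfy the tail condition \eqref{eq:tail}. The nondestructive form of the theorem thus differs from the form based on Yanase's condition, which holds without any such restriction \cite{KT23}. For multiplicative conservation laws, boundedness of $L_1$ and a spectral gap at zero are each sufficient, and the limitation imposed by an invariant product state holds for object states of any rank.

The counterexample concerns the logical scope of the theorem and is not a proposal for an apparatus. Its probe state can be arbitrarily close to an eigenstate of $L_2$, but $[\ln(1+|L_2|)]^p$ has infinite mean in that state for every $p>2$. The measured observable is also specially constructed.

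We have not determined whether condition \eqref{eq:tail} is the weakest possible, nor characterized the observables that escape the theorem. Our results concern exact measurements. It would be useful to derive bounds on noise and disturbance that remain nontrivial under the hypotheses of Theorems \ref{thm:semi} and \ref{thm:tail}.

\end{document}
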